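\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent\emph{Proof.} }{\hfill$\blacklozenge$\medskip}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{Precolored Vertices in Planar Graphs\\ with at Most Three Triangles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
La, Lu\v{z}ar, and \v{S}torgel stated that in a planar graph with at most one triangle, every precoloring of two non-adjacent vertices extends to a $3$-coloring. We give a counterexample on seven vertices and determine all exceptions. We then allow more triangles. With two triangles, we determine exactly when two vertices can be given distinct colors; this is always possible unless they are at distance two. With three triangles, every precoloring of $k$ vertices extends if their mutual distances exceed a constant depending only on $k$. With four triangles no distance suffices, even for two vertices in a $3$-colorable graph.
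\end{abstract}

\section{Introduction}

Throughout the paper, a \emph{coloring} is a proper vertex coloring with colors from $\Z_3$, and a graph is \emph{colorable} if it has one. Gr\"otzsch~\cite{Gro} proved that triangle-free planar graphs are colorable. His theorem tolerates three triangles, and $K_4$ shows that it does not tolerate four.

\begin{theorem}[Gr\"unbaum~\cite{Gru}, Aksenov~\cite{Aks}]\label{thm:GA}
Planar graphs with at most three triangles are colorable.
\end{theorem}

It also tolerates some prescribed colors. In a triangle-free planar graph, every precoloring of two non-adjacent vertices extends to a coloring, as shown by Aksenov, Borodin, and Glebov~\cite{ABG2} (see~\cite{BKLY} for a short proof). Dvo\v{r}\'ak and Lidick\'y~\cite{DL2} proved the same for any set of vertices that are pairwise far apart. Dvo\v{r}\'ak, Kr\'al', and Thomas~\cite{DKT5} had earlier treated distant precolored vertices together with distant triangles and more general anomalies, under restrictions on separating $4$-cycles.

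La, Lu\v{z}ar, and \v{S}torgel~\cite[Theorem~1.6]{LLS} stated that the result of~\cite{ABG2} remains true for planar graphs with one triangle, and asked what happens with two or three triangles. Outerplanar graphs were subsequently considered in~\cite{DZZ}.

The statement in~\cite{LLS} is not correct. Take a $5$-cycle $r_1r_2r_3r_4r_5$, a vertex $u$ inside it adjacent to $r_1,r_2,r_4$, and a vertex $v$ outside it adjacent to $r_3,r_5$. The only triangle is $ur_1r_2$, and $u$ and $v$ are not adjacent. If they had the same color, only two colors would remain for the $5$-cycle. The gap is in the proof of~\cite[Theorem~3.2]{LLS}: identifying opposite vertices of a $4$-face, here $v$ and $r_4$, can make the precolored vertices adjacent.

Our first result describes all exceptions. Consider a connected plane graph with one face bounded by a triangle, one face bounded by a $5$-cycle, and all other faces of length $4$. Traverse the two odd faces in the same rotational sense. The graph is a \emph{trap for $(u,v)$} if these faces have a common vertex $y$ such that $u$ comes one step after $y$ on the triangle and $v$ comes two steps before $y$ on the $5$-cycle. The example above is a trap with $y=r_2$.

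\begin{theorem}\label{thm:one}
Let $G$ be a plane graph with at most one triangle, and let $u,v$ be distinct non-adjacent vertices. A precoloring of $u$ and $v$ fails to extend to a coloring of $G$ if and only if the two colors are equal and $G$ contains a trap for $(u,v)$ or for $(v,u)$. In that case $u$ and $v$ are at distance exactly three, and exactly one of them lies on the triangle.
\end{theorem}

For distinct colors we also settle the case of two triangles. A \emph{diamond edge} is an edge $uv$ lying in exactly two triangles $uvp$ and $uvp'$; the vertices $p,p'$ are its \emph{tips}.

\begin{theorem}\label{thm:two}
Let $G$ be a planar graph with at most two triangles, and let $u,v$ be distinct vertices. A precoloring of $u$ and $v$ with distinct colors extends to a coloring of $G$, unless $G$ has exactly two triangles and $u,v$ are at distance exactly two.

More precisely, it fails to extend if and only if there is a planar $4$-critical graph $H$ with exactly four triangles and with a diamond edge $uv$, such that $G$ contains either $H-uv$ or the graph obtained from $H-uv$ by identifying the tips.
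\end{theorem}

The graphs $H$ are known explicitly (Theorem~\ref{thm:four}). Thus a planar graph with two triangles stays colorable after adding any edge that creates no triangle; the case of one triangle and an arbitrary edge is~\cite[Theorem~3.1]{LLS}. The new part of Theorem~\ref{thm:two} is the bound on the distance. For vertices with a common neighbor, the characterization follows from~\cite{BDKLY}, and is also essentially contained in~\cite[Theorem~1.4]{DL1}.

Finally, for distant vertices we reach the full range of Theorem~\ref{thm:GA}, with no assumption on the position of the triangles or on $4$-cycles.

\begin{theorem}\label{thm:three}
For every $k$ there is a constant $D$ with the following property. If $G$ is a planar graph with at most three triangles and $S$ is a set of at most $k$ vertices at pairwise distance at least $D$, then every precoloring of $S$ extends to a coloring of $G$.
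\end{theorem}

The number of triangles is best possible, even for $k=2$ and colorable graphs. Take vertices $x_{j,i}$ for $0\le j\le n$ and $i\in\Z_3$. Let $x_{0,0}x_{0,1}x_{0,2}$ be a triangle, and join $x_{j+1,i}$ to $x_{j,i-1}$ and $x_{j,i+1}$. Consecutive layers are joined by nested hexagons, so the graph is planar, and it has four triangles. Up to a permutation of colors, its only coloring is $x_{j,i}\mapsto i$. Hence $x_{0,0}$ always has the color of $x_{n,0}$ and never that of $x_{n,1}$, although both are at distance at least $n$ from it.

We do not obtain an exact characterization for equal colors with two triangles, nor for three triangles, and our constant $D$ is not explicit.

\section{Preliminaries}

Graphs are simple, and plane graphs are drawn on the sphere. Two distinct vertices of a colorable graph are \emph{tied} if they have the same color in every coloring, and \emph{opposed} if they have distinct colors in every coloring. A triple $(G,u,v)$ is \emph{critical} if $u,v$ are tied (resp., opposed) in $G$, but in no proper subgraph containing both. Then $G$ is connected, and all vertices other than $u,v$ have degree at least three.

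For a coloring $\varphi$ and a directed edge $xy$, let $\delta_\varphi(xy)\in\{1,-1\}$ be congruent to $\varphi(y)-\varphi(x)$ modulo $3$. Functions on directed edges are extended to walks by summation. Thus $\delta_\varphi$ is $0$ on $4$-cycles and $\pm3$ on $3$-cycles and $5$-cycles. Its sum over all faces, traversed in the same sense, is $0$.

\begin{theorem}[Kostochka and Yancey~\cite{KY}]\label{thm:KY}
A $4$-critical graph with $n$ vertices has at least $(5n-2)/3$ edges.
\end{theorem}

For a proper subgraph $C$ of $G$, we call $G$ \emph{$C$-critical} if for every proper subgraph $G'\supseteq C$ of $G$, some coloring of $C$ extends to $G'$ but not to $G$. The next theorem is due to Gimbel and Thomassen~\cite{GT}, Aksenov, Borodin, and Glebov~\cite{ABG7}, and Aksenov~\cite{Aks}; the statements are collected in~\cite[Section~4]{BDKLY}.

\begin{theorem}\label{thm:rings}
Let $G$ be a $C$-critical plane graph with outer cycle $C$.
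\begin{itemize}
\item[$(a)$] Suppose $|C|\le7$ and $G$ has no triangle other than $C$. Then either $|C|=6$ and all inner faces are $4$-faces, or $|C|=7$ and the inner faces are one $5$-face and $4$-faces.
\item[$(b)$] Suppose $|C|\le5$ and $G$ has exactly one triangle $T$ other than $C$. Then $|C|=5$ and all inner faces other than $T$ are $4$-faces.
\end{itemize}
\end{theorem}

In particular, with at most one triangle, every coloring of a facial $4$-cycle extends. We say that an open disk $\Delta$ \emph{encloses} a triangle if one of the two open disks bounded by the triangle is a proper subset of $\Delta$.

\begin{lemma}\label{lem:disk}
Let $(G,u,v)$ be critical, with $G$ plane. Let $\Delta$ be an open disk that contains neither $u$ nor $v$ and is bounded by a closed walk of length $\ell$, where $3\le\ell\le7$.
\begin{itemize}
\item[$(a)$] Suppose $\Delta$ encloses no triangle. If $\ell\le5$, then $\Delta$ is a face. If $\ell=6$, it contains no odd face. If $\ell=7$, it is a face or its faces are one $5$-face and $4$-faces.
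\item[$(b)$] If $\ell\le5$ and $\Delta$ encloses exactly one triangle, then $\Delta$ contains exactly one odd face.
\end{itemize}
\end{lemma}

\begin{proof}
Cut $\Delta$ out, so that its boundary becomes a cycle $C$. Deleting anything from $\Delta$ allows a coloring that gives $u,v$ a pair of colors impossible in $G$, and the restriction of this coloring to $C$ does not extend to all of $\Delta$. So either $\Delta$ is a face or the graph in $\Delta$ is $C$-critical, and Theorem~\ref{thm:rings} applies.
\end{proof}

We next recall the planar $4$-critical graphs with four triangles. \emph{Havel's quasi-edge} between $p$ and $q$ consists of two new triangles $p_1q_1s_1$ and $p_2q_2s_2$ and the edges $pp_1,pp_2,qq_1,qq_2,s_1s_2$. It makes $p$ and $q$ opposed. Take $4$-cycles $Q_i=a_ib_ic_id_i$ for $1\le i\le n$. For each $i<n$, identify $b_i$ with $a_{i+1}$ and add the edge $d_ic_{i+1}$. Then join each of the pairs $\{a_1,c_1\}$ and $\{b_n,d_n\}$ by an edge or by a quasi-edge. We call the result a \emph{chain}; the smallest chain is $K_4$.

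\emph{Patching} a vertex of degree three with neighbors $x,y,z$ means replacing it by a hexagon $xz'yx'zy'$, with $x',y',z'$ new, whose interior is divided into $4$-faces. As before, $x,y,z$ cannot have three distinct colors. A cycle through the old vertex is rerouted through one of $x',y',z'$, keeping its length.

\begin{theorem}[Borodin et al.~\cite{BDKLY}]\label{thm:four}
Every plane $4$-critical graph with exactly four triangles is obtained from a chain by patching pairwise non-adjacent vertices of degree three. Its triangles are the rerouted triangles of the chain.
\end{theorem}

Two further results are needed only for Theorem~\ref{thm:three}. For a face $h$ of a subgraph of $G$, let $G_h$ be the part of $G$ drawn in $h$ and on its boundary, cut open along the boundary.

\begin{theorem}[{Dvo\v{r}\'ak, Kr\'al', and Thomas~\cite[Theorem~1.9]{DKT6}}]\label{thm:struct}
For every $c$ there is $N$ with the following property. Let $G$ be a triangle-free graph drawn on a sphere with at most $c$ holes, bounded by disjoint $4$-cycles of $G$. Suppose that every contractible $4$-cycle bounds a face. Then $G$ has a subgraph $H$ with at most $N$ vertices, containing the boundary cycles, such that each face $h$ of $H$ is of one of the following types.
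\begin{itemize}
\item[$(a)$] Every coloring of the boundary of $h$ extends to $G_h$.
\item[$(b)$] $G_h$ is a quadrangulation, and a coloring $\psi$ of the boundary extends to $G_h$ whenever $\delta_\psi$ sums to zero over the consistently oriented boundary walks.
\item[$(c)$] $h$ is an open cylinder and $G_h$ is its quadrangulation.
\item[$(d)$] $h$ is an open cylinder with both boundary cycles of length $4$.
\end{itemize}
\end{theorem}

\begin{theorem}[{Dvo\v{r}\'ak and Lidick\'y~\cite[Theorem~1.4]{DL2}, \cite[Lemma~2.7]{DL1}}]\label{thm:DL}
There is a constant $D_0$ with the following property. Let $A$ be a triangle-free graph on the cylinder, with boundary $4$-cycles $C_1,C_2$ at distance at least $D_0$. If $A$ is $(C_1\cup C_2)$-critical, then one of the following holds.
\begin{itemize}
\item[$(a)$] $A$ is a framed patched Thomas--Walls graph, and permuting the colors on $C_2$ does not affect whether a coloring of $C_1\cup C_2$ extends to $A$.
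\item[$(b)$] $A$ arises from a quadrangulation of the cylinder with two boundary triangles by subdividing one edge of each of them.
\end{itemize}
\end{theorem}

Our last tool is a shortest-path form of the flow method for near-quadrangulations (compare~\cite{DKT6,DP}). Let $G$ be a connected plane graph with at most two odd faces. If there are two, join them by a path in the dual, and let $\beta(xy)\in\{0,\pm1\}$ be the signed crossing of the directed edge $xy$ with this path. Otherwise let $\beta=0$. A cycle is odd exactly when it separates the odd faces. Hence there is $\chi\colon V(G)\to\{0,1\}$ such that $\chi(x)\ne\chi(y)$ holds exactly for the uncrossed edges $xy$. Put
$$\sigma(xy)=3\bigl(\beta(xy)+\chi(y)-\chi(x)\bigr)\in\{3,-3\}.$$
Then $\sigma$ is $0$ on even cycles and $\pm3$ on odd cycles, with the sign determined by which odd face lies on the left.

The \emph{weight} of a walk $W$ is $w(W)=|W|-\sigma(W)$. It is even and congruent to $|W|$ modulo $3$. A closed walk splits into cycles and \emph{digons} (an edge traversed in both directions), all of non-negative weight. Among these, only triangles can have weight $0$, and only digons and $5$-cycles can have weight $2$.

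\begin{lemma}\label{lem:pot}
Let $G$ be as above, let $\emptyset\ne X\subseteq V(G)$, and let $\pi\colon X\to2\Z$. Suppose that $\pi(y)-\pi(x)\le w(W)$ for every walk $W$ from $x\in X$ to $y\in X$. Then $G$ has a coloring that is congruent to $\pi$ modulo $3$ on $X$.
\end{lemma}

\begin{proof}
Extend $\pi$ by letting $\pi(y)$ be the minimum of $\pi(x)+w(W)$ over all walks $W$ from a vertex $x\in X$ to $y$. For every directed edge $xy$, the odd integer $\pi(y)-\pi(x)+\sigma(xy)$ is at most $1$. Reversing the edge shows that it is $\pm1$. So $\pi$ modulo $3$ is a coloring.
\end{proof}

\section{Proofs of Theorems~\ref{thm:one}, \ref{thm:two}, and~\ref{thm:three}}

We begin with tied vertices that have a common neighbor.

\begin{lemma}\label{lem:common}
Let $G$ be a plane graph with at most two triangles, and let $u,v$ be tied vertices with a common neighbor. Then $G$ has exactly two triangles and contains a subgraph as described in Theorem~\ref{thm:two}. Moreover:
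\begin{itemize}
\item[$(a)$] If $u$ or $v$ lies on a triangle, then $G$ has a connected subgraph containing $u$ and $v$, in which both triangles bound faces and all other faces are bounded by $4$-cycles.
\item[$(b)$] Otherwise, some cycle $K$ bounds a closed disk that contains both triangles but neither $u$ nor $v$. Either $K$ is a $6$-cycle with two opposite vertices adjacent to both $u$ and $v$, or $K=psxs'$, where $p$ is adjacent to both $u$ and $v$, and $x$ is tied to $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut the sphere along a path $umv$. This splits $m$ into $m',m''$ and opens a face $um'vm''$, in which we add the edge $uv$. A coloring of the new graph would give $m',m''$ the same color, and hence yield a coloring of $G$ with distinct colors on $u,v$. So the new graph has a $4$-critical subgraph $H$, and $uv\in E(H)$.

Every triangle of a plane $4$-critical graph bounds a face, so at most two triangles of $H$ contain $uv$. The others correspond to distinct triangles of $G$. By Theorem~\ref{thm:GA}, the graph $G$ has two triangles, $H$ has four, and $uv$ is a diamond edge of $H$. Each of $m',m''$ lies in the closure of a face of $H$ incident with $uv$, so it belongs to $H$ only if it is a tip. Thus the image of $H-uv$ in $G$ is as described in Theorem~\ref{thm:two}.

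Apply Theorem~\ref{thm:four} to $H$. Then $uv$ is a diamond edge of the chain, with unpatched ends. If the chain is $K_4$, then $u$ and $v$ each lie on a third triangle, and all non-triangular faces of $H$ are $4$-faces. The image of $H-uv$ satisfies $(a)$.

Otherwise, by symmetry, $uv=b_nd_n$, and neither end lies on a third triangle. If $n=1$, then $a_1,c_1$ are joined by a quasi-edge; let $K$ be its hexagon $a_1p_1q_1c_1q_2p_2$. If $n\ge2$, let $K=Q_{n-1}$, $p=b_{n-1}=a_n$, and $x=d_{n-1}$. By induction on $i<n$, in the chain without $uv$ the vertices $a_i,c_i$ are opposed and $b_i,d_i$ are tied. So $K$ has the properties in $(b)$ in the chain.

Rerouting $K$ through the patches preserves these properties. Indeed, the tips on $K$ have degree four and are not patched. If $x$ is patched, the vertex replacing it on $K$ is still adjacent to the opposed vertices $a_{n-1},c_{n-1}$. Finally, $K$ contains both tips only if they are opposed, and then they are not $m',m''$, since $G$ is colorable. Hence $K$ is a cycle of $G$ satisfying $(b)$.
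\end{proof}

Theorems~\ref{thm:one} and~\ref{thm:two} are proved together by induction on the number of vertices. The next lemma is the main step. As in~\cite{BKLY,LLS}, we combine Theorem~\ref{thm:KY} with an identification in a $4$-face. Here we allow the identification to create triangles, and decompose the graph along them.

\begin{lemma}\label{lem:main}
Let $(G,u,v)$ be critical, with $G$ plane. Assume that Theorems~\ref{thm:one} and~\ref{thm:two} hold for all graphs with fewer vertices, and that one of the following holds:
\begin{itemize}
\item[{\rm(T)}] $u,v$ are tied and at distance at least three, and $G$ has at most two triangles;
\item[{\rm(O)}] $u,v$ are opposed and non-adjacent, and $G$ has at most one triangle.
\end{itemize}
Then $G$ has exactly two odd faces.
\end{lemma}

\begin{proof}
Let $G$ have $n$ vertices, $e$ edges, and $t$ triangles. In case (T), the graph $G+uv$ is $4$-critical, so $3e\ge5n-5$ by Theorem~\ref{thm:KY}. In case (O), identifying $u$ and $v$ gives a $4$-critical graph, so $3e\ge5n-7$. If $G$ had no $4$-face, Euler's formula would give $3e\le5n-10+2t$. Hence $G$ has a $4$-face $\alpha=v_1v_2v_3v_4$.

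\begin{claim}\label{cl:choice}
We may assume that $v_2v_4\notin E(G)$ and that the following holds. In case {\rm(T)}, identifying $v_2$ and $v_4$ leaves $u,v$ at distance at least three. In case {\rm(O)}, $v_2,v_4\notin\{u,v\}$.
\end{claim}

\begin{proofclaim}
In case (O), the cycle $\alpha$ has no chord, and one of its two diagonals avoids the non-adjacent vertices $u,v$. Consider case (T).

Suppose $\alpha$ has a chord, say $v_2v_4$. Then $G$ is the union of two smaller graphs meeting in this edge, each with one triangle. Neither has a tied pair, so $u,v$ lie in different ones. The color of $u$ is then determined by those of $v_2,v_4$, so $u$ lies on the triangle of its side, and likewise for $v$. Thus $\{u,v\}=\{v_1,v_3\}$, contrary to (T).

Suppose that each of the two identifications reduces the distance below three. We compute as in~\cite[Lemma~3.1]{DKT5}. After relabeling,
$$d(u,v_1)+d(v_3,v)\le2\qquad\text{and}\qquad d(u,v_2)+d(v_4,v)\le2.$$
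On the other hand, $d(u,v_1)+d(v_4,v)\ge2$ and $d(u,v_2)+d(v_3,v)\ge2$. So all four are equalities, whence $d(u,v_1)=d(u,v_2)$ and $d(v_3,v)=d(v_4,v)$, and all these distances equal $1$. Now $\alpha$ and the triangles $uv_1v_2$, $vv_3v_4$ form a subgraph with faces of lengths $4,3,3,6$. By Lemma~\ref{lem:disk}$(a)$, $G$ has exactly two odd faces, and we are done.
\end{proofclaim}

Let $G'$ be obtained by identifying $v_2$ and $v_4$, that is, by contracting an arc in $\alpha$. Among parallel edges we keep one, lying on a triangle of $G$ if possible. Every coloring of $G'$ gives a coloring of $G$.

The new triangles of $G'$ correspond to the induced paths of length three from $v_2$ to $v_4$. Two such paths are internally disjoint or share an end edge, so they do not cross. List them as $P_1,\dots,P_r$ (possibly $r=0$), from the side of $v_1$ to the side of $v_3$. They divide the complement of $\alpha$ into closed regions $R_0,\dots,R_r$, with $v_1\in R_0$ and $v_3\in R_r$. We say that $R_0,\dots,R_{i-1}$ are \emph{below} $P_i$ and the other regions are \emph{above} it. Since the paths are induced, each triangle of $G$ lies in exactly one region.

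Let $Z_i$ be the triangle of $G'$ arising from $P_i$, and let the \emph{piece} $H_i$ be the part of $G'$ arising from $R_i$. The triangles of $H_i$ are the images of the triangles in $R_i$, together with $Z_i$ (if $i>0$) and $Z_{i+1}$ (if $i<r$). The graph $G'$ is obtained by gluing consecutive pieces along the triangles $Z_i$.

\begin{claim}\label{cl:end}
Let $r\ge1$. If neither $u$ nor $v$ lies in $R_0\setminus P_1$, then $R_0$ contains a triangle of $G$. The same holds for $R_r\setminus P_r$ and $R_r$.
\end{claim}

\begin{proofclaim}
Otherwise the $5$-cycle bounding $R_0$ bounds a face by Lemma~\ref{lem:disk}$(a)$, and $v_1\notin\{u,v\}$ has degree two.
\end{proofclaim}

\begin{claim}\label{cl:col}
All pieces are colorable. Hence every coloring of a piece extends to $G'$.
\end{claim}

\begin{proofclaim}
Suppose $H_i$ is not colorable. It has at least four triangles, so we are in case (T), $0<i<r$, and both triangles of $G$ lie in $R_i$. Let $M$ be the subgraph drawn in $R_1\cup\dots\cup R_{r-1}$. Then $v_2,v_4$ are opposed in $M$. The disks $R_0$ and $R_r$ are triangle-free, so by Claim~\ref{cl:end} we may assume $u\in R_0\setminus P_1$ and $v\in R_r\setminus P_r$.

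Let $G''$ be obtained from $G$ by identifying $v_1$ and $v_3$ into a vertex $z$. Apart from $v_2,v_4$, the neighbors of $v_1$ are interior to $R_0$ and those of $v_3$ are interior to $R_r$. So no triangle is created. The vertices $u,v$ are tied in $G''$ and lie on no triangle, and by induction they have a common neighbor. Take the cycle $K$ of Lemma~\ref{lem:common}$(b)$ in $G''$.

The cycle $K$ is not contained in $R_r$. Otherwise the complement of $R_r$ would lie on the same side of $K$ as $u$, and so the triangles would lie in $R_r$. Likewise, $K$ is not contained in $R_0$. Note that the boundaries of $R_0$ and $R_r$ are induced cycles.

Suppose first that $z\in\{u,v\}$, say $u=z$. A common neighbor $p$ of $u,v$ in $G''$ is not $v_2$ or $v_4$, by (T). So $p$ is adjacent to $v_3$ and interior to $R_r$. Its neighbors on $K$ lie in $R_r$, and differ from $z$, $v_2$, and $v_4$. Since $K$ has a vertex outside $R_r$, it must be a $4$-cycle $psxs'$ with $x\notin R_r$. Then $s,s'$ are the two inner vertices of $P_r$, and $pss'$ is a triangle in $R_r$, a contradiction.

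Hence $z\notin\{u,v\}$. By (T), $z$ is the only common neighbor of $u$ and $v$. So $K=zsxs'$, with $x$ tied to $z$. We cannot have $\{s,s'\}=\{v_2,v_4\}$, since then the edges $zu$ and $zv$ would leave $K$ on opposite sides. As $K$ lies in neither $R_0$ nor $R_r$, one of $s,s'$ is interior to $R_0$ and the other is interior to $R_r$. Thus $x\in P_1\cap P_r$, and $x\notin\{v_2,v_4\}$ because $z$ lies on no triangle. Say $x$ is adjacent to $v_4$. Then $x$ is the only neighbor of $v_4$ in $M$. Since $v_2,v_4$ are opposed in $M$, the vertex $x$ is tied to $v_2$. But $x$ is also tied to the neighbor $z$ of $v_2$, a contradiction.
\end{proofclaim}

\begin{claim}\label{cl:unfold}
Suppose $v_2,v_4\notin\{u,v\}$. Let $f$ be an open disk bounded by a cycle of $G'$ of length $\ell\in\{4,5\}$, containing neither $u$ nor $v$ and enclosing no triangle of $G$. Then $f$ contains exactly $\ell-4$ odd faces of $G$.
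\end{claim}

\begin{proofclaim}
If the edges of the cycle form a cycle in $G$, apply Lemma~\ref{lem:disk}$(a)$. Otherwise they form a path from $v_2$ to $v_4$, and $f$ contains one half of $\alpha$, say the half at $v_1$. Remove this half. If $v_1$ is not on the path, a disk bounded by a cycle of length $\ell+2$ remains. If $v_1$ is on the path, then one of $v_1v_2,v_1v_4$ is an edge of the path, since otherwise these two chords would cut off a triangle. In that case a disk bounded by a cycle of length $\ell$ remains. Again Lemma~\ref{lem:disk}$(a)$ applies.
\end{proofclaim}

We apply Claim~\ref{cl:unfold} only to non-triangular faces of subgraphs $F$ such that every triangle of $G$ lies in the closure of a $3$-face of $F$. Such faces enclose no triangle of $G$.

\medskip\noindent
\textbf{Case 1:} \textit{Some piece $H_i$ contains both $u$ and $v$.}\quad
By Claim~\ref{cl:end}, $R_0$ contains a triangle if $i>0$, and $R_r$ contains one if $i<r$. Hence $H_i$ has at most $t$ triangles. By Claim~\ref{cl:col}, $u,v$ are tied (resp., opposed) in $H_i$. In case (T), this contradicts the induction hypothesis, by Claim~\ref{cl:choice}.

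In case (O), the vertices $u,v$ are non-adjacent in $H_i$, so by induction $H_i$ contains a trap $F$ for $(u,v)$ or $(v,u)$. If $r=0$, the $3$-face of $F$ is bounded by the triangle of $G$. If $r\ge1$, we may assume $i=r$, and then the $3$-face of $F$ corresponds to the disk below $P_r$. This disk is bounded by a $5$-cycle and encloses the triangle of $G$. Either way, Lemma~\ref{lem:disk} shows that the $3$-face of $F$ contains exactly one odd face of $G$. By Claim~\ref{cl:unfold}, the other faces of $F$ together contain exactly one more.

\medskip\noindent
\textbf{Case 2:} \textit{No piece contains both $u$ and $v$.}\quad
Then $v_2,v_4\notin\{u,v\}$. By symmetry, there are $i<j$ such that $H_i$ is the last piece containing $u$ and $H_j$ is the first piece containing $v$. Fix a coloring of the part of $G'$ from $Z_{i+1}$ to $Z_j$ inclusive. Let $A$ be the set of colors that $u$ can take in an extension to $H_i$, and define $B$ in the same way for $v$ and $H_j$. By Claim~\ref{cl:col}, every pair in $A\times B$ occurs in a coloring of $G$. We first show:

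\smallskip
\noindent$(\ast)$ \textit{If $|A|=1$, then $G$ has a triangle below $P_{i+1}$. If it has only one there, then exactly one odd face lies below $P_{i+1}$.}
\smallskip

Indeed, $u$ is then tied in $H_i$ to a vertex $z$ of $Z_{i+1}$. By induction, $H_i$ has at least two triangles. So $R_0$ contains a triangle $T$ of $G$: this is immediate if $i=0$, and follows from Claim~\ref{cl:end} if $i>0$. Suppose $T$ is the only triangle below $P_{i+1}$. Then $H_i$ has exactly two triangles, and by induction $u$ and $z$ have a common neighbor in it.

Take the subgraph $F$ of $H_i$ given by Lemma~\ref{lem:common}$(a)$. One $3$-face of $F$ corresponds to everything above $P_{i+1}$. The other is bounded by $T$ if $i=0$, and corresponds to the disk below $P_i$ if $i>0$. By Lemma~\ref{lem:disk}, this second face contains exactly one odd face of $G$. By Claim~\ref{cl:unfold}, the $4$-faces of $F$ contain none. This proves $(\ast)$.

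In case (T), we have $|A|=|B|=1$. By $(\ast)$ and its mirror image, there is exactly one triangle and exactly one odd face below $P_{i+1}$, and likewise above $P_j$.

In case (O), the sets $A$ and $B$ are disjoint, so by symmetry $|A|=1$. By $(\ast)$, the triangle of $G$ and exactly one odd face lie below $P_{i+1}$. Claim~\ref{cl:end} gives $j=r$, so $Z_r$ is the only triangle of $H_r$. In $H_r$, the vertex $v$ is opposed to the vertex $z'$ of $Z_r$ whose color lies in $A$. There are three possibilities.
\begin{itemize}
\item If $v$ and $z'$ are non-adjacent in $H_r$, then by induction $H_r$ contains a trap through them. We apply Claim~\ref{cl:unfold} to its non-triangular faces.
\item If $v=v_3$, we apply Lemma~\ref{lem:disk}$(a)$ to the interior of $R_r$.
\item Otherwise $v$ is interior to $R_r$ and has a neighbor on $P_r$. We apply Lemma~\ref{lem:disk}$(a)$ to the interior of $R_r$ cut along this edge, which is bounded by a walk of length $7$.
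\end{itemize}
Each time, exactly one odd face lies above $P_r$.

In both cases, if $i+1<j$, the faces between $P_{i+1}$ and $P_j$ fill a disk bounded by a cycle of length $4$ or $6$. It contains no triangle and neither $u$ nor $v$, so it contains no odd face. Thus $G$ has exactly two odd faces.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
We first check that the listed subgraphs are obstructions. If $H$ is $4$-critical, then $u,v$ are tied in $H-uv$, and identifying the tips only adds a constraint.

Now let $\varphi$ be a coloring of a trap for $(u,v)$. The values of $\delta_\varphi$ on the two odd faces sum to zero. Negating $\varphi$ if necessary, we may assume they are $3$ on the triangle and $-3$ on the $5$-cycle. Then $\varphi(u)=\varphi(y)+1$. If $\varphi(v)=\varphi(u)$, the two edges leading from $v$ to $y$ contribute $2$ to the $5$-cycle. Its total is then at least $-1$, a contradiction.

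For the converse we use induction on the number of vertices. Let $u,v$ be tied, or non-adjacent and opposed, under the hypotheses of the relevant theorem. Tied vertices with a common neighbor are covered by Lemma~\ref{lem:common}. In the remaining cases we pass to a critical subgraph, again called $G$, which satisfies (T) or (O). By Lemma~\ref{lem:main}, it has exactly two odd faces.

Let $P$ be a path of minimum weight from $u$ to $v$, and $P'$ one from $v$ to $u$. Let $W$ be the closed walk $PP'$. By Lemma~\ref{lem:pot}, for every even $c$ with $-w(P')\le c\le w(P)$ there is a coloring $\varphi$ with $\varphi(v)-\varphi(u)\equiv c\pmod3$.

In case (T), there can be only one such $c$, so $w(W)=0$. Then $W$ splits into triangles. Since $G$ has at most two, $u$ and $v$ are at distance at most two, a contradiction. This proves Theorem~\ref{thm:two}, and with it the part of Theorem~\ref{thm:one} on distinct colors.

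In case (O), there are at most two such $c$, so $w(W)\le2$. If $w(W)=0$, then $u$ and $v$ both lie on the unique triangle and are adjacent. Hence $w(W)=2$, and neither $w(P)$ nor $w(P)-2=-w(P')$ is divisible by $3$. It follows that $|P|\equiv|P'|\equiv1\pmod3$, so $|P|,|P'|\ge4$.

The walk $W$ splits into copies of the triangle $T$ and one digon or $5$-cycle. It visits each vertex at most twice, so there is at most one copy of $T$. Therefore $|P|=|P'|=4$, and $W$ consists of $T$ and a $5$-cycle $C$, concatenated at a vertex $y$, with $\sigma(T)=\sigma(C)=3$. The vertices $u,v$ are antipodal on $W$ and non-adjacent. So, after possibly exchanging them and reversing all directions, $T=yub$ and $C=yxvx'x''$, where $ubyxv$ is a path.

The side of $T$ not containing $v$ is a face, by Lemma~\ref{lem:disk}$(a)$. The other side, cut along $yxv$, is a disk bounded by a walk of length $7$. It is not a face, since $u,v$ are not opposed in $T\cup yxv$. So its faces are one $5$-face and $4$-faces. The odd cycle $C$ separates this $5$-face from the $3$-face. Delete everything on the side of $C$ containing the $5$-face. Since $\sigma(T)=\sigma(C)$, the $3$-face lies on the same hand of $T$ and of $C$. Hence $yub$ and $yx''x'vx$ traverse the two odd faces of the remaining graph in the same sense, and this graph is a trap for $(u,v)$.

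It remains to verify the last sentence of Theorem~\ref{thm:one}. In a trap, $u$ lies on the triangle and $d(u,v)\le3$. If the original graph had a path $umv$, we could cut along it and precolor the new $4$-face with $u,v$ colored $0$ and both copies of $m$ colored $1$. This precoloring extends by Theorem~\ref{thm:rings}, so $u,v$ would not be opposed.
\end{proof}

We turn to Theorem~\ref{thm:three}. Let $A$ be a quadrangulation of the cylinder whose boundary cycles $B_1,B_2$ are at distance more than $2\rho$. Consider the union of the faces having a vertex at distance less than $\rho$ from $B_1$. Its boundary contains a cycle $C$ that separates $B_1$ from $B_2$ and is at distance at least $\rho$ from both. We call $C$ a \emph{$\rho$-middle cycle}, and write $A_i$ for the part of $A$ between $B_i$ and $C$ inclusive. The following is a variant of~\cite[Lemma~4.6]{DKT5}.

\begin{lemma}\label{lem:cyl}
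Let $A$ be a triangle-free quadrangulation of the cylinder with boundary cycles $B_1,B_2$ of length at most $L$, and let $C$ be a $\rho$-middle cycle, where $\rho=4L+6$. Let $\varphi_i$ be a coloring of $A_i$ for $i=1,2$, and suppose $\delta_{\varphi_1}(C)=\delta_{\varphi_2}(C)\in\{0,\pm3\}$. Then $A$ has a coloring that agrees with $\varphi_1$ on $B_1$ and with $\varphi_2$ on $B_2$.
\end{lemma}

\begin{proof}
Regard the holes as faces, and define $\sigma$ and $w$ as in Lemma~\ref{lem:pot}, with the sign chosen so that $\sigma(C)=\delta_{\varphi_1}(C)$. As $A$ has no triangles, every closed walk $W$ satisfies $w(W)\ge|W|/4$.

On $A_i$, the function $\delta_{\varphi_i}-\sigma$ is even and sums to zero around every cycle. So there is $\pi_i\colon V(A_i)\to2\Z$, congruent to $\varphi_i$ modulo $3$, with $\pi_i(y)-\pi_i(x)=\delta_{\varphi_i}(xy)-\sigma(xy)$ on all edges of $A_i$. Let $\pi$ be $\pi_i$ on $B_i$. For a walk $W$ from $x$ to $y$, both in $B_1\cup B_2$, put $\tilde w(W)=w(W)+\pi(x)-\pi(y)$. If $W$ has both ends on $B_i$ and stays in $A_i$, then $\tilde w(W)=|W|-\delta_{\varphi_i}(W)$, which lies between $0$ and $2|W|$.

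Suppose $W$ has both ends on $B_i$ and leaves $A_i$. Then $|W|\ge2\rho$, and closing $W$ along $B_i$ gives $\tilde w(W)\ge\rho/2-2L\ge0$. Suppose next that $W$ goes from $B_1$ to $B_2$ and $W'$ from $B_2$ to $B_1$. Joining them along the two boundaries gives $\tilde w(W)+\tilde w(W')\ge\rho-4L=6$. Hence we can add a multiple of $6$ to $\pi_2$ so that $\tilde w\ge0$ for all walks. Now apply Lemma~\ref{lem:pot}.
\end{proof}

\begin{lemma}\label{lem:shift}
There is a constant $D_1$ with the following property. Let $A$ be a triangle-free graph on the cylinder, with boundary $4$-cycles $C_1,C_2$ at distance at least $D_1$. For every coloring $\varphi$ of $A$ and every $c\in\Z_3$, some coloring of $A$ agrees with $\varphi$ on $C_1$ and with $\varphi+c$ on $C_2$.
\end{lemma}

\begin{proof}
Let $D_1=\max\{D_0,60\}$. A minimal subgraph containing $C_1\cup C_2$ to which the required precoloring does not extend is $(C_1\cup C_2)$-critical. Since $\varphi$ colors it, it is of type $(b)$ in Theorem~\ref{thm:DL}. Deleting the two subdividing vertices leaves a quadrangulated cylinder bounded by $5$-cycles. Apply Lemma~\ref{lem:cyl} with $L=5$, $\varphi_1=\varphi$, and $\varphi_2=\varphi+c$, and put the two vertices back with their prescribed colors. This extends the precoloring, a contradiction.
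\end{proof}

The cutting and capping in the next proof is an idea from~\cite{DKT5}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We may assume $|S|\ge2$. Let $X$ consist of $S$ and the vertices of the triangles, so $|X|\le k+9$. At each $x\in X$, attach a facial $4$-cycle with three new vertices, and make a hole in its face. Let $G_0$ be obtained by deleting the edges of all triangles. Whenever a contractible $4$-cycle of $G_0$ does not bound a face, delete the part of $G_0$ inside it from both $G_0$ and $G$. This keeps $X$ and does not decrease distances, and by Theorem~\ref{thm:rings} the deleted parts can be colored afterwards.

Apply Theorem~\ref{thm:struct} to $G_0$, obtaining $H$ with $X\subseteq V(H)$ and $|V(H)|\le N$, where $N$ depends only on $k$. Its boundary walks have length at most $L=6N$. Put
$$\rho=4L+6,\qquad R=\max\{2\rho,D_1\},\qquad D=NR.$$
Link two vertices of $H$ if their distance in $G$ is at most $R$, and call the resulting connected classes \emph{clusters}. Each cluster contains at most one vertex of $S$. Each triangle of $G$ and each component of $H$ lies within one cluster. A face of $H$ is \emph{wide} if its boundary meets more than one cluster.

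In every wide face $h$ of type $(c)$, choose a $\rho$-middle cycle $C_h$. These cycles are disjoint from $H$ and from each other. Cut the sphere, with $G$ drawn on it, along all of them. The resulting \emph{parts} are arranged as a tree.

Cap each boundary cycle $C_h$ of each part as follows. Add a new cycle $c_1\dots c_\ell$ of the same length, joined to $C_h$ by a perfect matching, and add the chords $c_ic_{\ell+1-i}$ for $2\le i\le\lfloor\ell/2\rfloor-1$. This creates no triangle. All faces of the cap are $4$-faces, except for one $5$-face when $\ell$ is odd.

Each capped part has a coloring $\varphi$ by Theorem~\ref{thm:GA}. The cap forces $\delta_\varphi(C_h)=0$ if $C_h$ is even, and $\delta_\varphi(C_h)=\pm3$ if it is odd. Going through the tree and negating the colorings of some parts, we arrange that the two values of $\delta_\varphi(C_h)$ agree for every $h$.

These colorings together color $H$. In each cluster, add a constant to all colors so that its vertex from $S$, if there is one, gets the prescribed color. The result is proper on $H$ and on the deleted edges of the triangles. It remains to extend it to each face $h$ of $H$ in $G_0$.

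If $h$ is not wide, add the same constant to the coloring of $h$ in its part. Suppose $h$ is wide. For type $(a)$ there is nothing to prove. For type $(b)$, the sum of $\delta_\varphi$ over the boundary was zero, and adding a constant along a boundary walk does not change $\delta_\varphi$. For type $(c)$, apply Lemma~\ref{lem:cyl} to the correspondingly shifted colorings of the two halves. For type $(d)$, apply Lemma~\ref{lem:shift}.
\end{proof}

\section{Conclusion}

In~\cite[Theorem~1.7]{LLS}, the following statement was deduced from the incorrect theorem. It is nevertheless true.

\begin{corollary}
Let $G$ be a planar graph with at most one triangle. A graph obtained from $G$ by adding a vertex of degree three, whose neighbors do not form a triangle, is colorable.
\end{corollary}

\begin{proof}
Otherwise the neighbors $v_1,v_2,v_3$ are pairwise opposed in $G$. Two of them, say $v_1,v_2$, are both on a triangle or both on no triangle, so they are adjacent by Theorem~\ref{thm:one}. Add a new vertex $z$ adjacent to $v_1$ and $v_2$. The resulting planar graph has at most two triangles, and $z$ is tied to $v_3$. By Theorem~\ref{thm:two}, $v_3$ is adjacent to $v_1$ or $v_2$, so it is within distance two of both. By Theorem~\ref{thm:one} it is adjacent to both, a contradiction.
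\end{proof}

For one triangle, Theorem~\ref{thm:one} shows that the least distance guaranteeing the extension of every precoloring of two vertices is exactly four. For two and three triangles we know only that such a distance exists.

\begin{problem}
Characterize the opposed pairs in planar graphs with two triangles, and the tied and opposed pairs in planar graphs with three triangles. In particular, find their largest possible distances.
\end{problem}

In the triangle-free case, the required distance does not depend on the number of precolored vertices~\cite{DL2}. Our proof does not give this.

\begin{problem}
Can the constant $D$ in Theorem~\ref{thm:three} be chosen independently of $k$?
\end{problem}

\end{document}
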